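# Two-mode squeezing operator at the photon-loss limit in circuit QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly one qubit can squeeze two linear resonators to which it couples with strength $g$. For photon loss rate $\kappa$, we show that no deterministic control of the qubit, including measurement and feedback, reduces the normalized EPR variance below $[1+(2g/\kappa)^{2/3}]^{-1}$. We then give a protocol that attains this limit up to a constant factor. It applies the two-mode squeezing operator to unknown input states, works for any state of the qubit, and takes the shortest possible time up to a constant factor. It remains optimal for qubit decay and dephasing rates up to order $(\kappa g^2)^{1/3}$, and no protocol can tolerate faster decay. For the coupling and dissipation rates at which an earlier scheme predicts 10.5 dB, we prove within the secular master equation that an explicit pulse gives more than 17.5 dB.

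## I. INTRODUCTION

The two-mode squeezing operator $S(r)=\exp[r(a^\dagger b^\dagger-ab)]$ is a basic entangling operation for continuous variables. Acting on the vacuum, it reduces the variance of the Einstein-Podolsky-Rosen (EPR) quadratures [1] to $V=e^{-2r}$ in vacuum units. In circuit quantum electrodynamics (QED) it is attractive to obtain this operator from a single driven qubit, because the resonators can then be linear and long lived.

Building on a cavity-QED proposal [2], Diniz, Rossatto and Villas-Boas [3] obtained $S(r)$ from a dispersive interaction and predicted 10.5 dB in the presence of dissipation. Blumenthal *et al.* [4] simulated 12.1 dB with modulated couplings, for other parameters and without dissipation. This is the largest two-mode value we know of for an operation of this kind. In both schemes the squeezing Hamiltonian is the first term of an expansion that fails at large photon number, and it changes sign when the qubit flips. Yang *et al.* [5] synthesize Gaussian and other gates from postselected Rabi pulses, with nearly optimal dependence on the error, but do not treat dissipation. Reservoir engineering [6,7], adiabatic passage in a dark state [8,9] and conditional displacements [10,11] have been used to prepare particular squeezed states.

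Here we find the best scaling that dissipation allows, and we attain it with an operation that acts on unknown states. Let $\gamma$ and $\gamma_{\rm ph}$ be the qubit decay and dephasing rates. For rates small compared with $g$ we show that

$$
\begin{aligned}
V&\ge c\left[(\kappa/g)^{2/3}+\sqrt{\kappa\gamma}/g\right]&&\text{for every protocol},\\
V&\le C\left[(\kappa/g)^{2/3}+(\gamma+\gamma_{\rm ph})^2/g^2\right]&&\text{for ours},
\end{aligned}
\tag{1}
$$

with constants independent of the rates. The two bounds match whenever $\gamma+\gamma_{\rm ph}\le(\kappa g^2)^{1/3}$.

In our protocol the qubit couples resonantly to a Bogoliubov mode whose squeezing is slowly increased. The whole Jaynes-Cummings ladder follows this change, and an echo removes the dynamical phases. The squeezing is then set by the control path, so a qubit flip does not reverse it. The price, compared with Ref. [3], is that the qubit frequency must be tunable [12].

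Several ingredients are known. The Bogoliubov coupling of a dressed atom is due to Pielawa *et al.* [6], and Zheng [8] followed the dark state of such a coupling adiabatically. The echo combines Refs. [13,14], and we use the standard higher-order adiabatic expansion [15]. Our lower bound adapts methods for the growth of quantum Fisher information [16,17]. What we add is the operation on the entire ladder and the two matching bounds.

## II. THE MODEL

We consider the Jaynes-Cummings model of Ref. [3] with equal couplings. The drive frequency is $\omega_d=(\omega_a+\omega_b)/2$, and $\Delta=(\omega_a-\omega_b)/2>0$. In the rotating frame,

$$
H=\frac{\omega_0(t)-\omega_d}{2}\sigma_z+\Omega(t)\sigma_x+g\left[(ae^{-i\Delta t}+be^{i\Delta t})\sigma_++{\rm H.c.}\right].
\tag{2}
$$

The state obeys

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\mathcal D\rho,\qquad
\mathcal D\rho=\sum_L\left(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\right),
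\tag{3}
$$

with $L=\sqrt\kappa\,a,\ \sqrt\kappa\,b,\ \sqrt\gamma\,\sigma_-,\ \sqrt{\gamma_{\rm ph}}\,\sigma_+\sigma_-$.

Write $z=a-b^\dagger=z_1+iz_2$ and $w=a+b^\dagger=w_1+iw_2$, with Hermitian $z_l$ and $w_l$. The only nonzero commutators among them are $[z_1,w_2]=[w_1,z_2]=i$. Our figure of merit is

$$
V={\rm Var}\,z_1+{\rm Var}\,z_2\le\langle z^\dagger z\rangle .
$$

This is half the total variance used in Ref. [3], and the squeezing in decibels is $-10\log_{10}V$.

We parametrize the controls by a function $\xi(t)$ that increases from $0$ to $r$:

$$
\omega_0-\omega_d=\Delta u,\qquad 2\Omega=\Delta\sqrt{1-u^2},\qquad u=e^{-2\xi}.
$$

The dressed qubit then has constant splitting $\Delta$. In terms of its Pauli operators $\tau$,

$$
\sigma_+=\frac{1+u}{2}\tau_+-\frac{1-u}{2}\tau_-+\frac{\sqrt{1-u^2}}{2}\tau_z,\qquad
\sigma_z=u\tau_z-\sqrt{1-u^2}\,\tau_x .
$$

We pass to the interaction picture of $\Delta\tau_z/2$ and drop the terms oscillating at $\Delta$ and $2\Delta$. Since $(1+u)/2=e^{-\xi}\cosh\xi$ and $(1-u)/2=e^{-\xi}\sinh\xi$, we obtain

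$$
H_{\rm eff}=ge^{-\xi}\,S(\xi)\,h\,S(\xi)^\dagger,\qquad h=a\tau_++a^\dagger\tau_- .
\tag{4}
$$

The qubit jump operators become $\sqrt{\Gamma_\pm}\,\tau_\pm$ and $\sqrt{\Gamma_z}\,\tau_+\tau_-$, with

$$
\Gamma_\pm=\tfrac14\left[\gamma(1\mp u)^2+\gamma_{\rm ph}(1-u^2)\right],\qquad
\Gamma_z=\gamma(1-u^2)+\gamma_{\rm ph}u^2 .
\tag{5}
$$

For a fixed pulse this secular approximation becomes exact as $\Delta\to\infty$. This includes $V$, because the linear coupling bounds all photon-number moments uniformly in $\Delta$. Our performance guarantees refer to the secular model. The lower bound is derived from Eqs. (2) and (3) at any $\Delta$.

We now move to the squeezed frame, $\rho\to S(\xi)^\dagger\rho S(\xi)$, and use the dimensionless time $ds=ge^{-\xi}dt$. A prime on $\epsilon$ will denote $d/ds$. The Schrödinger equation becomes

$$
\partial_s\psi=(-ih-\epsilon D)\psi,\qquad \epsilon=\frac{d\xi}{ds},\quad D=Y-Y^\dagger,\quad Y=a^\dagger b^\dagger .
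\tag{6}
$$

Photon loss acts through $\tilde a=a\cosh\xi+b^\dagger\sinh\xi$ and $\tilde b=b\cosh\xi+a^\dagger\sinh\xi$. Implementing $S(r)$ means implementing the identity in this frame, up to the known rotation of the qubit's dressed basis.

The operator

$$
K=a^\dagger a+b^\dagger b+\tau_+\tau_-+1
$$

commutes with $h$. Positivity of $z^\dagger z$ and $w^\dagger w$ gives

$$
\pm(Y+Y^\dagger)\le K,\qquad V\le u\langle z^\dagger z\rangle\le2u\langle K\rangle ,
\tag{7}
$$

with averages taken in the squeezed frame.

To define the pulse, fix a smooth function $p\ge0$ on $[0,1]$, of unit integral, that vanishes with all its derivatives at both ends. For $r\ge1$ let $J=\lceil r\rceil$ and $\mu=r/2J\in[\frac14,\frac12]$. The pulse has $J$ blocks. Block $j$ consists of two identical segments of length $\Theta_j$, on each of which

$$
\epsilon(s)=\frac{\mu}{\Theta_j}\,p\!\left(\frac{s}{\Theta_j}\right),\qquad \Theta_j=\Theta\,e^{\mu(J-j)} .
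\tag{8}
$$

Here $s$ is counted from the start of the segment, and $\Theta\ge1$ sets the adiabaticity. Every segment is followed by a kick $\tau_z$. It is produced by briefly increasing the dressed splitting, and we treat it as instantaneous. The total duration satisfies

$$
gT\le\sum_{j=1}^J2\Theta_je^{2\mu j}\le\frac{2\Theta e^r}{1-e^{-1/4}}<10\,\Theta e^r .
\tag{9}
$$

## III. ANALYSIS OF THE PROTOCOL AND OF ITS OPTIMALITY

Below, $C$ denotes constants that depend only on $p$ and on any indicated subscripts. They never depend on $r$, $\Theta$ or the rates.

### A. Unitary dynamics

Let $U$ be the evolution generated by Eq. (4) and the kicks, and let $P_N$ project onto $K\le N$. We show that, for all $N$ and $m\ge1$,

$$
\left\|\,[U-S(r)\otimes\mathbb 1]\,P_N\right\|\le C_{N,m}\,\Theta^{-m}.
\tag{10}
$$

For a general input $\psi$ the error increases by at most $2\|(1-P_N)\psi\|$.

We have $h^2=a^\dagger a+\tau_+\tau_-$, and both $h$ and $D$ commute with $h^2-b^\dagger b$. In each eigenspace of this operator, the eigenvalues of $h$ are simple and have the form $\pm\sqrt n$ with integer $n\ge0$. The eigenvectors are real in the Fock basis, and finitely many of them span the range of $P_N$. The operator $D$ is real and antisymmetric, and it changes $n$ by one.

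Take one such eigenvector $\chi$, with eigenvalue $E$. On a segment put $x=s/\Theta_j$ and consider the trial vector $e^{-iEs}\sum_{k=0}^m\Theta_j^{-k}\phi_k(x)$, where $\phi_0=\chi$ and

$$
-i(h-E)\phi_{k+1}=(\partial_x+\mu pD)\phi_k .
\tag{11}
$$

This equation fixes the part of $\phi_{k+1}$ orthogonal to $\chi$, provided that

$$
\partial_x\langle\chi|\phi_k\rangle=-\mu p\,\langle\chi|D|\phi_k\rangle .
$$

Since $\langle\chi|D|\chi\rangle=0$, the condition holds for $k=0$. For $k\ge1$ it determines $\langle\chi|\phi_k\rangle$, which we take to vanish at $x=0$.

By induction, $\phi_k$ is supported on $K\le N+2k$, and its orthogonal part vanishes with all derivatives at $x=0,1$. The trial vector solves Eq. (6) up to a residual of norm $O(\Theta_j^{-m-1})$. Integrating this residual over the segment, we find that the segment propagator $U_j$ obeys

$$
U_j\chi=c_\chi\chi+O(\Theta_j^{-m}),\qquad |c_\chi|=1+O(\Theta_j^{-m}).
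$$

Conjugation by $\tau_z$ turns $-ih-\epsilon D$ into $ih-\epsilon D$, and so does complex conjugation in the Fock basis. Hence $\tau_zU_j\tau_z=U_j^*$. Because $\chi$ is real, a block acts as

$$
\tau_zU_j\tau_zU_j\,\chi=|c_\chi|^2\chi+O(\Theta_j^{-m})=\chi+O(\Theta_j^{-m}).
$$

The echo therefore cancels the dynamical phase together with all its nonadiabatic corrections. The errors of successive blocks add, and $\sum_j\Theta_j^{-m}\le C\Theta^{-m}$. This proves Eq. (10).

### B. Dissipative dynamics

*Limit for all protocols.*— In this part we use the original frame of Eq. (2), with the resonators initially in the vacuum. We allow arbitrary operations on the qubit and on any ancillas, including measurement, reset and feedback, but no postselection. The resonators evolve only through the coupling and the loss. We show that at time $T$

$$
\frac1V\le B\equiv\min\left\{(1+gT)^2,\ \ 1+\Big(\frac{2g}{\kappa}\Big)^{2/3},\ \ 1+\frac{g}{\sqrt{\kappa\gamma}}\right\}.
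\tag{12}
$$

Let $\rho$ include the ancillas and measurement records, and include the controls in $\mathcal L$. For $l=1,2$ define

$$
\rho_l=-i[w_l,\rho]=\tfrac12\{\Lambda_l,\rho\},\qquad F_l=\langle\Lambda_l^2\rangle=\langle i[w_l,\Lambda_l]\rangle .
$$

Thus $F_l$ is the quantum Fisher information for the displacement generated by $w_l$. Put $f=(F_1+F_2)/4$, so that $f(0)=1$. The Cramér-Rao inequality gives $V\ge1/F_1+1/F_2\ge1/f$. Instantaneous control operations commute with displacements and cannot increase $f$.

Differentiating $\rho_l$ gives

$$
\dot\rho_l=\mathcal L\rho_l-i[A_l,\rho]+\frac\kappa2\rho_l,\qquad A_l=-i[w_l,H]=c_l\sigma_-+c_l^*\sigma_+ ,
$$

where $|c_1|=g|\cos\Delta t|$ and $|c_2|=g|\sin\Delta t|$. We insert this in $\dot F_l=2\,{\rm tr}(\Lambda_l\dot\rho_l)-{\rm tr}(\Lambda_l^2\dot\rho)$ and use the identity $\mathcal L^\dagger(\Lambda^2)-\{\Lambda,\mathcal L^\dagger\Lambda\}=\sum_L[\Lambda,L]^\dagger[\Lambda,L]$. The result is

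$$
\dot F_l=2\langle i[A_l,\Lambda_l]\rangle+\kappa F_l-\sum_L\big\langle[\Lambda_l,L]^\dagger[\Lambda_l,L]\big\rangle .
\tag{13}
$$

Each term in the sum is at least $|\langle[\Lambda_l,L]\rangle|^2$. Since $F_l\le|\langle[\Lambda_l,a]\rangle|+|\langle[\Lambda_l,b]\rangle|$, the two photon-loss terms together are at least $\kappa F_l^2/2$.

The first term of Eq. (13) is at most $4|c_l|\sqrt{F_l}$, by the Cauchy-Schwarz inequality. It is also at most $4|c_l|y$ with $y=|\langle[\Lambda_l,\sigma_-]\rangle|$. In that form it combines with the qubit-decay term to give $4|c_l|y-\gamma y^2\le4|c_l|^2/\gamma$. Summing over $l$, we find

$$
\dot f\le\min\{2g\sqrt f,\ g^2/\gamma\}-\kappa f(f-1).
\tag{14}
$$

While $f\ge1$ this implies $d\sqrt f/dt\le g$. The right side is negative whenever $f$ exceeds the second or third entry in Eq. (12). Hence $f\le B$, which proves that equation.

The same bound restricts approximate implementations of $S(r)$. Suppose the final state of the resonators is within trace distance $0.1$ of $S(r)|0,0\rangle$. The displacement $\exp(-i\sqrt2e^{-r}w_l)$ moves this ideal state by a trace distance $\sqrt{1-1/e}>0.79$, so it moves $\rho$ by more than $0.59$. Since $\|\rho_l\|_1\le\sqrt{F_l}$, it moves $\rho$ by at most $e^{-r}\sqrt{F_l/2}$. Therefore

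$$
e^{2r}\le3f\le3B .
\tag{15}
$$

In particular $gT\ge e^r/\sqrt3-1$, so the duration (9) has optimal dependence on $r$.

*Error of the operation.*— We return to our protocol and the squeezed frame. Define

$$
\nu=\int_0^T\dot\nu\,dt,\qquad \dot\nu=\gamma+\gamma_{\rm ph}+\kappa e^{2\xi}.
$$

The trial vectors of Sec. III A have $K\le N+2m$. Applied to their outer products, $\mathcal D$ therefore adds a residual of trace norm at most $C_{N,m}\dot\nu$. The exact evolution contracts the trace norm, so the residuals can be integrated as before. For every input supported on $K\le N$, possibly entangled with other systems, the trace distance from the ideal output is at most

$$
C_{N,m}(\Theta^{-m}+\nu).
\tag{16}
$$

*Variance under dissipation.*— Equation (16) does not control $V$, since a rare event could leave a large variance. Moreover, the gaps of $h$ close as $1/\sqrt n$, so highly excited states do not follow adiabatically. We now show that nevertheless, for $\Theta$ above a constant $\Theta_0$ and any initial state,

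$$
V\le2e^{-2r}\,e^{C(1/\Theta+\nu)}\,\langle K^9\rangle_{t=0}.
\tag{17}
$$

We use a weight that is steep at small $K$ and linear at large $K$:

$$
W(K)=K\min(K,k)^8,\qquad k=e^{(r-\xi)/4}.
$$

Initially $W\le K^9$, and at the end $W=K$. With $\delta W=W(K+2)-W(K)$, Eq. (6) gives

$$
\frac{d\langle W\rangle}{ds}=\left\langle\partial_sW-\epsilon\,(Y\delta W+\delta W\,Y^\dagger)\right\rangle .
\tag{18}
$$

Let $k_j=e^{\mu(J-j+1)/2}$ be the value of $k$ at the start of block $j$. During that block let $\Pi$ project onto $K>k_j$, and split $\delta W=\delta W\,\Pi+\delta W(1-\Pi)$.

The first part is harmless. We have $\delta W\,\Pi=2k^8\Pi$ and $Y\Pi=\Pi Y\Pi$, so by Eq. (7) it contributes

$$
-2\epsilon k^8\,\Pi(Y+Y^\dagger)\Pi\le2\epsilon W\Pi .
$$

This is compensated by $\partial_sW\le-2\epsilon W\Pi$.

The second part contributes $-\epsilon(Q+Q^\dagger)$, where $Q=Y\delta W(1-\Pi)$. To remove it, define

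$$
Z=-i\{h,Q-Q^\dagger\},\qquad \Phi=W+\epsilon Z .
$$

Since $[h,\{h,Q\}]=[h^2,Q]=Q$, we have $i[h,Z]=Q+Q^\dagger$, which cancels that contribution exactly. Including dissipation, we are left with

$$
d\langle\Phi\rangle\le\left\langle\epsilon'Z+\epsilon\,\partial_sZ+\epsilon^2[D,Z]\right\rangle ds+\left\langle\mathcal D^\dagger W+\epsilon\,\mathcal D^\dagger Z\right\rangle dt .
\tag{19}
$$

All operators here change $K$ by at most four. We call such an operator $O(K^qW)$ if its norm on each eigenspace of $K$ is at most $CK^qW(K)$. Because

$$
1\le \frac{W(K+1)}{W(K)}\le\left(1+\frac1K\right)^9,
$$

a Hermitian operator that is $O(W)$ lies between $-CW$ and $CW$, and finite differences of $W$ are $O(W/K)$.

On an eigenspace of $K$, the norms of $h$, $Y$ and $L$ are at most $\sqrt K$, $CK$ and $C\sqrt{\dot\nu K}$. Also $|\partial_sW|\le2\epsilon W$. It follows that

$$
\begin{gathered}
Z=O(K^{1/2}W),\qquad [D,Z]=O(K^{3/2}W),\qquad \partial_sZ=\epsilon\,O(K^{3/2}W),\\
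\mathcal D^\dagger Z=\dot\nu\,O(K^{3/2}W),\qquad
\mathcal D^\dagger W=\tfrac12\sum_L\left(L^\dagger[W,L]+[L^\dagger,W]L\right)=\dot\nu\,O(W).
\end{gathered}
$$

The terms containing $Z$ vanish for $K>k_j+4$. In addition $\epsilon\le C/\Theta_j$ and $|\epsilon'|\le C/\Theta_j^2$. The relevant small parameter is thus

$$
\lambda_j=\frac{k_j^{3/2}}{\Theta_j}=\frac{e^{3\mu/4}}{\Theta}\,e^{-\mu(J-j)/4},\qquad \sum_j\lambda_j\le\frac C\Theta .
$$

For $\Theta\ge\Theta_0$ we have $\lambda_j\le1$ and $\Phi\ge W/2$, so Eq. (19) becomes

$$
d\langle\Phi\rangle\le C\left(\lambda_j\,\frac{ds}{\Theta_j}+\dot\nu\,dt\right)\langle\Phi\rangle .
$$

At the ends of each segment $\Phi=W$, which commutes with the kick. Integration over all blocks gives $\langle K\rangle_T\le e^{C(1/\Theta+\nu)}\langle K^9\rangle_0$. With Eq. (7), this proves Eq. (17).

*Optimality.*— Fix the input cutoff $N$ and a tolerated error. Choose

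$$
e^r=c\,\min\left\{(g/\kappa)^{1/3},\ \frac{g}{\gamma+\gamma_{\rm ph}}\right\},
$$

assuming the rates are small enough that $r\ge1$. By Eq. (9), $\nu\le10\,\Theta(c+c^3)$. We first take $\Theta$ large and then $c$ small, both independently of the rates, so that the error (16) is below the tolerance. Equation (17) then gives the second line of Eq. (1). The first line follows from Eq. (12).

For $\gamma+\gamma_{\rm ph}\le(\kappa g^2)^{1/3}$, the variance and the gain $e^{2r}$ therefore meet the limits (12) and (15) up to constant factors. This range cannot be enlarged in $\gamma$. If $\gamma\gg(\kappa g^2)^{1/3}$, Eq. (12) forces $V\gg(\kappa/g)^{2/3}$ for every protocol.

*Realistic parameters.*— Finally we derive a bound with explicit constants. As in Ref. [3], the resonators start in the vacuum and

$$
\kappa=2.5\times10^{-6}g,\qquad\gamma=1.3\times10^{-4}g,\qquad\gamma_{\rm ph}=2.5\times10^{-5}g .
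$$

The qubit starts in its ground state. We use a single block with $\mu=3/2$, $\Theta=50$ and $p(x)=1-\cos2\pi x$, so that $r=3$. The argument below does not rely on Eq. (10) or Eq. (17).

Let $F\ge0$ be the same on both segments and symmetric about their midpoints. Convexity of the exponential gives

$$
\int e^{q\xi}F\,ds\le\tfrac12\left(1+e^{3q/2}\right)^2\int_0^\Theta F\,ds .
\tag{20}
$$

In particular $gT=\int e^{\xi}ds\le752$, $\int e^{-\xi}ds\le37.5$ and $\int e^{3\xi}ds\le2.08\times10^5$.

By Eqs. (6) and (7), the unitary evolution never increases $u\langle K\rangle$. A direct calculation gives $\mathcal D^\dagger K\le2\kappa\sinh^2\xi+\Gamma_+$, and the integrals above give

$$
\bar n\equiv\int_0^T(2\kappa\sinh^2\xi+\Gamma_+)\,dt<0.3 .
$$

Let $M(t)$ be the observable $e^{-6}z^\dagger z$ evolved backward from $T$ to $t$ with the adjoint master equation. Since $u$ decreases, these facts imply

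$$
0\le M(t)\le2u\,(K+0.3).
\tag{21}
$$

We accordingly write $\|\chi\|_K^2=\langle\chi|K+0.3|\chi\rangle$.

Let $G_n=|n,n,\downarrow\rangle$ and $E_n=|n-1,n,\uparrow\rangle$. To third order, Eq. (11) gives the trial vector

$$
\phi=\left(1-\tfrac12\epsilon^2\right)G_0-\epsilon'G_1-\epsilon^2G_2+i\left[\left(\epsilon-\epsilon''+\tfrac32\epsilon^3\right)E_1-2\sqrt2\,\epsilon\epsilon'E_2-\sqrt3\,\epsilon^3E_3\right].
$$

Its residual $R=(\partial_s+ih+\epsilon D)\phi$ is exactly

$$
R=i\left[\left(\tfrac{17}2\epsilon^2\epsilon'-\epsilon'''\right)E_1+\sqrt2\left(\tfrac92\epsilon^4-2\epsilon'^2-3\epsilon\epsilon''\right)E_2-7\sqrt3\,\epsilon^2\epsilon'E_3-6\epsilon^4E_4\right].
$$

We follow $v(t)=\langle\phi|M|\phi\rangle$, replacing $\phi$ by $G_0$ at the four segment ends. Then $V\le v(0)$ and $v(T)=e^{-6}$. By Eq. (21), the four replacements change $\sqrt v$ by at most

$$
\sqrt{6.6}\,\epsilon''(0)\,(1+e^{-3/2})^2<0.0019
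$$

in total. Inside a segment,

$$
-\dot v=-2\frac{ds}{dt}{\rm Re}\langle R|M|\phi\rangle+\sum_L\left[\langle L\phi|M|L\phi\rangle-{\rm Re}\langle L^\dagger L\phi|M|\phi\rangle\right].
\tag{22}
$$

If the right side is at most $\alpha+2\beta\sqrt v$ with $\alpha,\beta\ge0$, integration gives

$$
\sqrt V\le\Big(e^{-6}+\int\alpha\,dt\Big)^{1/2}+\int\beta\,dt+0.0019 .
\tag{23}
$$

There are three contributions to $\alpha$ and $\beta$.

(i) *Nonadiabatic residual.* The mean of $p^n$ over a segment is $2^{-n}\binom{2n}{n}$. It follows that the mean squares of the four coefficients of $R$ are below $1.96$, $3.15$, $0.87$ and $0.47$, in units of $10^5\,\Theta^{-8}$. Their weights in $\|R\|_K^2$ are $3.3$, $5.3$, $7.3$ and $9.3$, so $\int_0^\Theta\|R\|_K\,ds<1850/\Theta^3$. By Eqs. (20) and (21), the contribution to $\int\beta\,dt$ is $\int\sqrt{2u}\,\|R\|_K\,ds<0.0157$.

(ii) *Photon loss.* Put $X=u(\tilde a^\dagger\tilde a+\tilde b^\dagger\tilde b)$. Positivity of $M$ gives

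$$
-{\rm Re}\langle X\phi|M|\phi\rangle\le\tfrac14\langle(X-1)\phi|M|(X-1)\phi\rangle .
$$

The loss terms of Eq. (22) are therefore at most $\kappa\|\phi\|_*^2$, where

$$
\|\chi\|_*^2=2u\left(\|\tilde a\chi\|_K^2+\|\tilde b\chi\|_K^2\right)+\tfrac12\|(X-1)\chi\|_K^2 .
$$

On a Fock state with $n$ photons in total, the first term equals

$$
\tfrac12\left[(1+u)^2n(K-0.7)+(1-u)^2(n+2)(K+1.3)\right].
$$

The second term follows from

$$
X=\tfrac12(1+u^2)(a^\dagger a+b^\dagger b+1)+\tfrac12(1-u^2)(Y+Y^\dagger)-u .
$$

With $x=(1-u)^2$ we get $\|G_0\|_*^2\le2.3x+0.65(1-x/2)^2+0.4125\le2.875$. For the other states we maximize the first term, and each matrix element of $X-1$ in modulus, over $0\le u\le1$. This gives the following upper bounds.

| State | $G_0$ | $G_1$ | $G_2$ | $E_1$ | $E_2$ | $E_3$ |
|---|---|---|---|---|---|---|
| Amplitude in $\phi$ | 1 | 0.0038 | 0.0036 | 0.061 | 0.00064 | 0.00038 |
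| Starred norm | 1.70 | 3.7 | 8.4 | 2.9 | 6.6 | 12 |

The $G$ and $E$ parts are orthogonal in this norm, so $\|\phi\|_*^2\le1.745^2+0.186^2<3.1$. The contribution to $\int\alpha\,dt$ is at most $3.1\,\kappa T<0.00583$.

(iii) *Qubit decay and dephasing.* Let $\phi_\uparrow$ be the $E$ part of $\phi$, and put $\Gamma=\Gamma_-+\Gamma_z$. Equation (5) gives $\Gamma_+\le\Gamma\le\frac43\gamma+\gamma_{\rm ph}<2\times10^{-4}g$. The table gives $\|\tau_+\phi\|_K^2<2.31$ and $\|\phi_\uparrow\|_K<0.111$. Since $\sum L^\dagger L\phi=\Gamma_+\phi+(\Gamma-\Gamma_+)\phi_\uparrow$, the qubit terms of Eq. (22) are at most

$$
2u\left(2.31\,\Gamma_++0.111^2\,\Gamma\right)+0.111\,\Gamma\sqrt{2uv}.
$$

The terms with $\Gamma$ add less than $0.00019$ to $\int\alpha\,dt$ and less than $0.0016$ to $\int\beta\,dt$. For the term with $\Gamma_+$, we use $\sqrt u(1-u)^2<0.287$ and $\sqrt u(1-u^2)<0.535$ on the first segment, and $\int e^{-\xi}ds<6.823$ on the second. It adds less than $0.00415$ to $\int\alpha\,dt$.

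Inserting the three contributions in Eq. (23), we obtain

$$
V<\left(\sqrt{0.00248+0.01017}+0.0192\right)^2<0.0174 .
\tag{24}
$$

This is more than 17.5 dB, a variance five times smaller than the $V\simeq0.089$ of Ref. [3]. For the same parameters, Eq. (12) excludes more than 39.4 dB with any protocol.

The bound (24) is conservative, because Eq. (21) gives no credit for squeezing applied after a jump. If the states reached by jumps also follow adiabatically, then $V\approx e^{-6}(1+\bar n)$, or about 25 dB. This last figure is an estimate, and we have not proved it.

Some qualifications apply to the comparison. The value in Ref. [3] was simulated at finite detuning, whereas Eq. (24) belongs to the secular model and assumes that tuning leaves the qubit's rates unchanged. For $\Delta=90g$ our drive satisfies $\Omega\le45g$, below the $50g$ used there. The largest neglected term then has an amplitude-to-frequency ratio of about $ge^r/2\Delta\simeq0.11$, and its effect is not included in Eq. (24). Our pulse is also longer, up to 6 μs at $g=2\pi\times20$ MHz compared with about 0.5 μs.

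## IV. CONCLUSIONS

A qubit linearly coupled to two lossy resonators cannot reduce their EPR variance below order $(\kappa/g)^{2/3}$, nor implement $S(r)$ in a time below order $e^r/g$. Adiabatic transport of the Jaynes-Cummings ladder, combined with an echo, attains both limits. It acts on unknown states and needs no measurement or special preparation of the qubit. It stays optimal up to the largest order of qubit decay rate at which the photon-loss limit can be reached at all.

We have not found the optimal constants or their dependence on the input photon number. The explicit 17.5 dB guarantee concerns vacuum input and leaves room for better pulse shapes.
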